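\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Realpart}{Re}
\renewcommand{\Re}{\Realpart}
\newcommand{\HR}{\mathcal{H}}
\newcommand{\UR}{\mathcal{U}}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\IR}{\mathcal{I}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\lb}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vr}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Dt}{\Delta}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Two consecutive minors of the Dyson process]
{Two consecutive minors of the Dyson process: a short proof}
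\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2010, Adler, Nordenstam and van Moerbeke showed that the spectra of two
consecutive principal minors of Dyson's matrix process form a diffusion, for
$\beta=1,2,4$. They found its stochastic differential equation, transition
probability, forward equation and invariant measure. We give a short and
self-contained proof of all these statements, for an arbitrary initial matrix.
The Markov property and the stochastic equation are read off from a real normal
form of the matrix. The densities, with their constant, come from one step of
the Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

In 1962, Dyson \cite{Dy} found that the eigenvalues of a Hermitian matrix with
Ornstein-Uhlenbeck entries perform a diffusion of their own. Adler, Nordenstam
and van Moerbeke \cite[Theorem 2.2]{ANvM} proved that one still has a diffusion
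after adjoining the eigenvalues of the $(n-1)\times(n-1)$ minor, and they
described it explicitly. To get its transition probability, they combine the
Weyl integration formula, Selberg's constant, a Jacobian evaluated by Cauchy's
determinant, and the conditional law of the matrix given both spectra. To get its
stochastic differential equation (SDE), they expand the determinant of a bordered
matrix under three types of perturbation; for $\beta=4$ this determinant is a
Pfaffian.

None of these steps is needed. They can be replaced by two observations.
\begin{itemize}
\item Conjugations fixing the last basis vector bring the matrix to a
\emph{real} bordered form, which depends on the two spectra and on nothing else.
This gives the Markov property. The eigenvectors of this form can be written
down by inspection, and they give the SDE.
\item If the coefficients of the two characteristic polynomials are taken as
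coordinates, Lebesgue measure on matrices projects to a power of their resultant.
This follows by induction on $n$, upon dividing one polynomial by the other.
It gives the transition probability and the invariant measure.
\end{itemize}
The three values of $\beta$ are treated together, and only real determinants
occur. We use the spectral theorem, calculus, and standard facts on Brownian
motion. No theorem on random matrices is assumed, not even Dyson's.

Several ingredients have appeared before. The closest work on the Markov
property is by Chapon and Defosseux \cite{CD}, who derive it from invariance
under the same kind of subgroup; see also \cite{FF} for space-like paths. They
treat $\beta=2$, rely on a theorem of Klink and Ton-That on generators of
invariant polynomials, and do not derive the explicit formulae. Here their idea
is applied to orbits rather than to polynomials, and it reduces to Dynkin's
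criterion \cite{Dyn}. The bordered form and the identity \eqref{ratio} are in
\cite{ANvM}, where the border carries angular variables. The correlation between
the noises of a matrix and of its minor is expressed through eigenvectors in
\cite{AA}.

The joint law of the two spectra in the static ensembles is well known
\cite{Ba,Ne,FR05}. Our derivation starts with the first step of the
tridiagonalization of Trotter \cite{Tr} and Dumitriu and Edelman \cite{DE}, and
the recursion for the resultant also occurs in \cite{DE}. The use of polynomial
coefficients as coordinates is borrowed from \cite{An} and \cite{BZ}; it spares
us the Jacobian of the spectral map of a tridiagonal matrix \cite{DE,FR06}.
Section~\ref{sec:ito} is classical and is included for completeness. Its
non-collision argument is McKean's \cite{McK}, as used by Rogers and Shi
\cite{RS}.

The paper is arranged as follows. The theorem is stated in
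Section~\ref{sec:results}. The two observations above are proved in
Section~\ref{sec:matrix} and applied to the Markov property and the densities in
Section~\ref{sec:transition}. Sections~\ref{sec:ito} and~\ref{sec:sde} contain
the stochastic calculus, first for one spectrum and then for two. The corollaries
in \cite{ANvM} and its separate theorem on three minors are not treated.

\section{The Dyson process and its two spectra}
\label{sec:results}

For $\beta=1,2,4$, let $\HR_n$ be the space of $n\times n$ matrices $B=B^*$ over
$\BR$, $\mathbb C$, $\mathbb H$ respectively, with the Euclidean inner product
$(X,Y)=\Re\Tr XY$. The diagonal entries $B_{ii}$ and the real components
$B_{ij}^{(\ell)}$, for $i<j$ and $0\le\ell<\beta$, are the free parameters. We
write $dB$ for Lebesgue measure in these parameters. The $B_{ii}$ and the
$\sqrt2B^{(\ell)}_{ij}$ are orthonormal coordinates.

The compact group $\UR_n=\{U:U^*U=I\}$, with Haar probability measure $dU$, acts
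isometrically on $\HR_n$ by conjugation. By the spectral theorem, each $B$ is
conjugate to a unique real matrix $\diag(\lb_1,\dots,\lb_n)$ with
$\lb_1\le\dots\le\lb_n$, and $\spec B:=\lb$ is continuous in $B$.

The \emph{Dyson process} is the solution of
\begin{equation}\label{OU}
dB_t=-B_t\,dt+\sqrt{2/\beta}\;dW_t,
\end{equation}
where $W$ is a standard Brownian motion in the Euclidean space $\HR_n$. Its
generator is $\AR_{\rm Dys}=\frac1\beta\nabla^2-(B,\nabla)$. With $c:=e^{-t}$ and
$N:=\frac n2+\frac\beta4n(n-1)$, its transition density is the Gaussian
\begin{equation}\label{gauss}
p(t,\bar B,B)=2^{-n/2}\Bigl(\frac{\beta}{\pi(1-c^2)}\Bigr)^{N}
e^{-\frac{\beta}{2(1-c^2)}\Tr(B-c\bar B)^2}.
\end{equation}
Setting $c=0$ gives its stationary density.

Let $B^{(n-1)}$ be the upper left minor of size $n-1$, and put
\[
\sg(B):=(\spec B,\spec B^{(n-1)})=(\lb,\mu),\qquad
\IR_n:=\{\lb_1<\mu_1<\lb_2<\dots<\mu_{n-1}<\lb_n\}.
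\]
We call $B$ \emph{regular} if $\sg(B)\in\IR_n$. Following \cite{ANvM}, set
\begin{gather*}
P_n(x)=\prod_\al(x-\lb_\al),\qquad P_{n-1}(x)=\prod_\ga(x-\mu_\ga),\\
\Dt_n(\lb)=\prod_{\al<\vr}(\lb_\vr-\lb_\al),\qquad
\Dt_n(\lb,\mu)=\prod_{\al,\ga}(\lb_\al-\mu_\ga),
\end{gather*}
and define $r=(r_1,\dots,r_{n-1})^\top$, with $r_i\ge0$, and $r_n$ by\footnote{If
several $\mu_i$ coincide, $r_i^2$ means the residue of $-P_n/P_{n-1}$ at $\mu_i$
for the first of them, and $0$ for the others.}
\begin{equation}\label{r}
r_i^2=-\frac{P_n(\mu_i)}{P_{n-1}'(\mu_i)}\quad(i<n),\qquad
r_n=\sum_\al\lb_\al-\sum_\ga\mu_\ga .
\end{equation}
The densities involve the weight and the constant
\[
\rho_n(\lb,\mu):=\Dt_n(\lb)\Dt_{n-1}(\mu)\,|\Dt_n(\lb,\mu)|^{\frac\beta2-1},
\qquad
C:=\frac{\beta^N}{(2\pi)^{n/2}\prod_{j=1}^{n-1}\Gamma(\beta j/2)},
\]
as well as the integral
\[
G(X,Y;w,v):=\int_{\UR_{n-1}}e^{\Tr XUYU^{-1}+2\Re\langle w,Uv\rangle}\,dU .
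\]
Here $X,Y$ are real diagonal matrices, identified with their diagonals, and
$\langle w,v\rangle=\sum_iw_iv_i^*$. Finally, Dyson's generator is
\[
\AR_\lb:=\sum_\al\Bigl(\frac1\beta\frac{\partial^2}{\partial\lb_\al^2}
+\bigl(-\lb_\al+D_\al(\lb)\bigr)\frac{\partial}{\partial\lb_\al}\Bigr),
\qquad D_\al(\lb):=\sum_{\vr\ne\al}\frac1{\lb_\al-\lb_\vr},
\]
and $\AR_\mu$, $D_\ga(\mu)$ are defined in the same way. The drift is the
gradient of $\log\Phi$, where $\Phi=e^{-\frac12\sum\lb_\al^2}\Dt_n(\lb)$. So the
formal adjoint is
$\AR_\lb^\top=\frac1\beta\sum_\al\partial_{\lb_\al}\Phi^\beta\,
\partial_{\lb_\al}\Phi^{-\beta}$.

\begin{theorem}[Adler, Nordenstam, van Moerbeke]\label{main}
Let $n\ge2$ and $\beta\in\{1,2,4\}$, and start the Dyson process at any
$\bar B\in\HR_n$. Write $\sg(\bar B)=(\bar\lb,\bar\mu)$, and let $\bar r,\bar r_n$
be the corresponding quantities \eqref{r}.

\smallskip\noindent{\rm(i)} The process $(\lb(t),\mu(t))=\sg(B_t)$ is a
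diffusion, that is, a continuous time-homogeneous strong Markov process, on the
closure of $\IR_n$.

\smallskip\noindent{\rm(ii)} There are independent standard Brownian motions
$b_{ii}$ $(1\le i\le n)$ and $\tilde b_{ij}$ $(1\le i<j\le n)$ such
that\footnote{The coefficients are defined when $B_t$ is regular, which almost
surely holds for almost every $t$. It need not hold for every $t$: if $\beta=1$
and $n=2$, then $r_1=|B_{12}|$ does hit $0$.}
\begin{equation}\label{SDE}
\begin{aligned}
d\lb_\al={}&\bigl(-\lb_\al+D_\al(\lb)\bigr)dt
+\sqrt{\frac2\beta}\,\frac{P_{n-1}(\lb_\al)}{P_n'(\lb_\al)}
\Biggl(\sum_{i<j<n}
\frac{\sqrt2\,r_ir_j\,d\tilde b_{ij}}{(\lb_\al-\mu_i)(\lb_\al-\mu_j)}\\
&\hspace{3.2cm}+\sum_{i<n}\frac{r_i^2\,db_{ii}}{(\lb_\al-\mu_i)^2}
+\sum_{i<n}\frac{\sqrt2\,r_i\,d\tilde b_{in}}{\lb_\al-\mu_i}+db_{nn}\Biggr),\\
d\mu_\ga={}&\bigl(-\mu_\ga+D_\ga(\mu)\bigr)dt+\sqrt{\frac2\beta}\,db_{\ga\ga}.
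\end{aligned}
\end{equation}

\smallskip\noindent{\rm(iii)} For $t>0$ the transition probability is carried by
$\IR_n$. With $\kappa:=\beta c/(1-c^2)$, its density with respect to $d\lb\,d\mu$ is
\begin{equation}\label{trans}
p_{\lb\mu}=\frac{C}{(1-c^2)^N}\,
e^{-\frac{\beta}{2(1-c^2)}\sum_\al(\lb_\al^2+c^2\bar\lb_\al^2)}\,
e^{\kappa r_n\bar r_n}\,G(\kappa\mu,\bar\mu;\kappa r,\bar r)\,\rho_n(\lb,\mu).
\end{equation}

\smallskip\noindent{\rm(iv)} On $\IR_n$ this density solves, with initial
condition $\delta_{(\bar\lb,\bar\mu)}$, the forward equation
\begin{equation}\label{forward}
\frac{\partial p_{\lb\mu}}{\partial t}=(\AR_\lb^\top+\AR_\mu^\top)p_{\lb\mu}
+\frac2\beta\sum_{\al,\ga}
\frac{\partial^2(\theta_{\al\ga}\,p_{\lb\mu})}{\partial\lb_\al\,\partial\mu_\ga},
\end{equation}
where
\[
\theta_{\al\ga}:=-\frac1{(\lb_\al-\mu_\ga)^2}\,
\frac{P_{n-1}(\lb_\al)}{P_n'(\lb_\al)}\,\frac{P_n(\mu_\ga)}{P_{n-1}'(\mu_\ga)} .
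\]

\smallskip\noindent{\rm(v)} The process has the invariant probability measure
\begin{equation}\label{inv}
C\,e^{-\frac\beta2\sum_\al\lb_\al^2}\,\rho_n(\lb,\mu)\,d\lb\,d\mu
\qquad\text{on }\IR_n .
\end{equation}
\end{theorem}

Parts (i), (iii) and (v) are proved in Section~\ref{sec:transition}, and parts
(ii) and (iv) in Section~\ref{sec:sde}.

\begin{remark}
In \cite{ANvM}, the transition density contains
$G(\kappa\mu,\bar\mu;\kappa(r_iu_i),(\bar r_i\bar u_i))$, integrated over unit
scalars $u_i,\bar u_i$. The substitution $U\mapsto\diag(u)\,U\diag(\bar u)^{-1}$
shows that this integrand does not depend on $u,\bar u$. So their formula is
\eqref{trans}, up to normalization. In both \eqref{trans} and \eqref{inv}, the
constant printed in the arXiv version of \cite{ANvM} amounts to $C/(n-1)!$ for
$\beta=1$ and to $2^{n-1}C/(n-1)!$ for $\beta=2,4$. The constant that gives total
mass one on $\IR_n$ is $C$. For instance, if $n=\beta=2$, then $C=2/\pi$ and
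$\int_{\lb_1<\lb_2}(\lb_2-\lb_1)^2e^{-\lb_1^2-\lb_2^2}\,d\lb=\pi/2$.
\end{remark}

\section{Two Matrix Lemmas}
\label{sec:matrix}

Let $K$ be the group of matrices $\diag(U,1)$ with $U\in\UR_{n-1}$. Conjugation
by $K$ preserves both $\sg$ and $dB$.

\begin{lemma}\label{normal}
Every $B\in\HR_n$ with $\sg(B)=(\lb,\mu)$ can be written as
\begin{equation}\label{M}
B=kMk^{-1},\qquad k\in K,\qquad
M=M(\lb,\mu):=\begin{pmatrix}\diag(\mu)&r\\ r^\top&r_n\end{pmatrix}.
\end{equation}
If $B$ is regular, then $k$ is unique and continuous in $B$, and
$M\eta_\al=\lb_\al\eta_\al$, where
\begin{equation}\label{eta}
\eta_\al:=\Bigl(\frac{r_1}{\lb_\al-\mu_1},\dots,
\frac{r_{n-1}}{\lb_\al-\mu_{n-1}},1\Bigr)^{\!\top},\qquad
|\eta_\al|^2=\frac{P_n'(\lb_\al)}{P_{n-1}(\lb_\al)} .
\end{equation}
\end{lemma}

\begin{proof}
Diagonalize $B^{(n-1)}$ by an element of $K$. Within each eigenspace of
$\diag(\mu)$, rotate the corresponding part of the last column to a nonnegative
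multiple of the first basis vector of that eigenspace. (For a simple eigenvalue,
this is multiplication by a unit scalar.) These rotations commute with
$\diag(\mu)$. The result is a real matrix shaped like $M$, with some entries
$r_1,\dots,r_n$. Expanding its characteristic polynomial gives
\begin{equation}\label{ratio}
\frac{P_n(x)}{P_{n-1}(x)}=x-r_n-\sum_{i<n}\frac{r_i^2}{x-\mu_i}.
\end{equation}
The residues of \eqref{ratio} and the trace of the matrix show that these entries
are given by \eqref{r}.

Now let $B$ be regular. The $\mu_i$ are distinct and $r_1,\dots,r_{n-1}>0$. An
element of $K$ commuting with $M$ is therefore diagonal and fixes $r$, so it is
the identity. Thus $k$ is unique, and it is continuous because $K$ is compact.
The first $n-1$ rows of $M\eta_\al=\lb_\al\eta_\al$ are immediate, and the last
row is \eqref{ratio} at $x=\lb_\al$. The derivative of \eqref{ratio} at
$x=\lb_\al$ gives $|\eta_\al|^2$.
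\end{proof}

\begin{lemma}\label{measure}
The image of $dB$ under $\sg$ is the measure
\[
V_n\,\rho_n(\lb,\mu)\,d\lb\,d\mu\quad\text{on }\IR_n,\qquad\text{where }\
V_n:=\prod_{m=1}^{n-1}\frac{\pi^{\beta m/2}}{\Gamma(\beta m/2)} .
\]
In particular, almost every $B$ is regular.
\end{lemma}

\begin{proof}
Identify $(\lb,\mu)$ with the pair of monic polynomials $(P,Q)=(P_n,P_{n-1})$.
Write $dP$ for Lebesgue measure on the non-leading coefficients of $P$. The
Jacobian of the elementary symmetric functions is the Vandermonde product, so
$dP\,dQ=\Dt_n(\lb)\Dt_{n-1}(\mu)\,d\lb\,d\mu$. Moreover
$|\Dt_n(\lb,\mu)|=\prod_j|P(\mu_j)|$ is the absolute value of the resultant
$\Res(P,Q)$. So we must show that the image of $dB$ is
\begin{equation}\label{claim}
V_n\,|\Res(P,Q)|^{\frac\beta2-1}\,dP\,dQ\qquad\text{on }\IR_n .
\end{equation}
For $n=1$ this is clear, since $P=x-B_{11}$ and $Q=1$. Let $n=m+1\ge2$, and
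assume the claim for size $m$.

\smallskip\noindent{\bf (a)} {\em The polynomials.} The formula
\begin{equation}\label{euclid}
P=(x-a)Q-sR
\end{equation}
defines a bijection $(a,s,(Q,R))\mapsto(P,Q)$ from
$\BR\times(0,\infty)\times\IR_m$ onto $\IR_n$. Indeed, let $Q$ have zeros
$\mu_1<\dots<\mu_m$, and divide a monic $P$ of degree $n$ by $Q$, so that
$P=(x-a)Q-S$ with $\deg S<m$. By the intermediate value theorem, $(P,Q)\in\IR_n$
if and only if $S(\mu_j)=-P(\mu_j)$ has sign $(-1)^{m-j}$ for every $j$. This
holds if and only if $S$ has a zero in each of the $m-1$ intervals
$(\mu_j,\mu_{j+1})$ and a positive leading coefficient. That is to say, $S=sR$
with $s>0$ and $(Q,R)\in\IR_m$.

For fixed $Q$, the map $(a,S)\mapsto P$ is affine and triangular, with
determinant $\pm1$. The $m$ coefficients of $S$ are $s$ and $s$ times the $m-1$
non-leading coefficients of $R$. Hence
\[
dP=s^{m-1}\,da\,ds\,dR,\qquad
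|\Res(P,Q)|=\prod_{j=1}^m|sR(\mu_j)|=s^m|\Res(Q,R)| .
\]
So the measure \eqref{claim} is the image under \eqref{euclid} of
\begin{equation}\label{product}
da\ \times\ \frac{\pi^{\beta m/2}}{\Gamma(\beta m/2)}\,s^{\frac{\beta m}2-1}ds\
\times\ V_m\,|\Res(Q,R)|^{\frac\beta2-1}\,dQ\,dR .
\end{equation}

\smallskip\noindent{\bf (b)} {\em The matrices.} Write
$B=\left(\begin{smallmatrix}A&v\\ v^*&a\end{smallmatrix}\right)$, so that
$dB=da\,dv\,dA$, and put $s=|v|^2$. For fixed $v$, conjugation by a suitable
element of $K$ turns $v$ into $(0,\dots,0,\sqrt s)^\top$, and it preserves
$\sg(B)$ and $dA$. In computing the image of $dB$ we may therefore replace $v$ by
this vector.

Then $\sg(B)$ is given by \eqref{euclid} with $(Q,R)=\sg(A)$. To see this, make
$A$ real by Lemma~\ref{normal} in size $m$, which leaves the new $v$ unchanged,
and expand $\det(xI-B)$ along the last row.

By polar coordinates in $\BR^{\beta m}$, the image of $dv$ under $v\mapsto s$ is
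the second factor of \eqref{product}. By the induction hypothesis, the image of
$dA$ under $\sg$ is the third. With (a), this proves \eqref{claim}.
\end{proof}

The map $\sg$ is continuous, and it is proper because $\Tr B^2=\sum\lb_\al^2$. Its
range is therefore the support of the image measure, which is the closure of
$\IR_n$.

\section{The Markov Property and the Transition Probability}
\label{sec:transition}

\begin{proof}[Proof of {\rm (i), (iii)} and {\rm (v)} in Theorem~\ref{main}]
Let $f$ be a bounded Borel function and let $\bar M=M(\bar\lb,\bar\mu)$.

\smallskip\noindent{\em The Markov property.} For $k\in K$ we have
$p(t,k\bar Bk^{-1},kBk^{-1})=p(t,\bar B,B)$. So $\BE_{\bar B}f(\sg(B_t))$ does not
change when $\bar B$ is conjugated by $K$. By Lemma~\ref{normal}, it equals
\[
T_tf(\bar\lb,\bar\mu):=\BE_{\bar M}f(\sg(B_t)).
\]
For any finite stopping time $\tau$, the strong Markov property of $B$ now gives
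\[
\BE\bigl[f(\sg(B_{\tau+t}))\mid\mathcal F_\tau\bigr]=T_tf(\sg(B_\tau)).
\]
Since $\sg(B_t)$ is continuous in $t$, this proves (i).

\smallskip\noindent{\em The transition probability.} By the same invariance, we
may average over the starting points $k\bar Mk^{-1}$:
\[
T_tf(\bar\lb,\bar\mu)=\int f(\sg(B))\,q(B)\,dB,\qquad
q(B):=\int_Kp(t,k\bar Mk^{-1},B)\,dk .
\]
The function $q$ is $K$-invariant, so $q(B)=q(M)$ with $M=M(\sg(B))$. By
Lemma~\ref{measure}, the transition density is $V_n\,\rho_n\,q(M)$. For
$k=\diag(U,1)$, block multiplication gives
\[
\Tr(M-ck\bar Mk^{-1})^2=\sum_\al(\lb_\al^2+c^2\bar\lb_\al^2)
-2c\bigl(\Tr\mu U\bar\mu U^{-1}+2\Re\langle r,U\bar r\rangle+r_n\bar r_n\bigr).
\]
Insert this in \eqref{gauss}. Since $2^{-n/2}(\beta/\pi)^NV_n=C$, the result is
\eqref{trans}.

\smallskip\noindent{\em The invariant measure.} The image under $\sg$ of the
stationary law of $B$ is stationary for $\sg(B)$. By Lemma~\ref{measure}, this
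image is \eqref{inv}.
\end{proof}

\section{It\^o's Formula and a Single Spectrum}
\label{sec:ito}

\begin{lemma}\label{dyson}
Almost surely, $B_t$ has simple spectrum for all $t>0$. If $x_\al$ is a unit
eigenvector of $B_t$ for $\lb_\al$, then on $[0,\infty)$
\begin{equation}\label{one}
d\lb_\al=\bigl(-\lb_\al+D_\al(\lb)\bigr)dt+\sqrt{2/\beta}\;x_\al^*\,dW\,x_\al,
\qquad d\lb_\al\,d\lb_\vr=\frac2\beta\,\delta_{\al\vr}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
We first differentiate $\lb_\al$ at a matrix $B$ with simple spectrum. By
conjugation invariance, take $B=\diag(\lb)$. For small $X\in\HR_n$, let $Y$ be
$B+X$ without row and column $\al$, and let $y$ be column $\al$ of $X$ without its
diagonal entry. By the implicit function theorem, the real equation
\[
z=\lb_\al+X_{\al\al}+y^*(zI-Y)^{-1}y
\]
has a solution $z$ near $\lb_\al$ which is smooth in $X$. The vector with entry
$1$ in place $\al$ and $(zI-Y)^{-1}y$ elsewhere is an eigenvector of $B+X$ for
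$z$. Hence
\[
\lb_\al(B+X)=z=\lb_\al+X_{\al\al}
+\sum_{\vr\ne\al}\frac{|X_{\al\vr}|^2}{\lb_\al-\lb_\vr}+O(\|X\|^3).
\]
As $\nabla^2|X_{\al\vr}|^2=\beta$, we obtain $\nabla\lb_\al=x_\al x_\al^*$ and
$\AR_{\rm Dys}\lb_\al=-\lb_\al+D_\al$. These gradients are orthonormal, so It\^o's
formula gives \eqref{one} as long as the spectrum is simple.

Fix $t_0>0$. By Lemma~\ref{measure}, $B_{t_0}$ almost surely has simple spectrum.
Let $\tau$ be the first time after $t_0$ at which $\Dt_n(\lb)=0$. We have
$D_\al=\partial_\al\log\Dt_n$. The polynomial $\Dt_n$ is harmonic, since its
Laplacian is antisymmetric of lower degree, and so
$\sum\partial_\al D_\al=-\sum D_\al^2$. It is also homogeneous, and so
$\sum\lb_\al D_\al=\binom n2$. Thus on $[t_0,\tau)$,
\[
d\log\Dt_n(\lb)=dL+\Bigl(\bigl(1-\tfrac1\beta\bigr)\sum_\al D_\al^2
-\tbinom n2\Bigr)dt,
\]
where $L$ is a continuous local martingale. The drift is bounded below because
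$\beta\ge1$. So $\tau<\infty$ would force $L_t\to-\infty$ as $t\uparrow\tau$. This
has probability zero, since $L$ is a time-changed Brownian motion. Hence the
spectrum is simple, and \eqref{one} holds, on $[t_0,\infty)$.

Finally let $t_0\downarrow0$. The path $\lb$ is continuous at $0$ and the
stochastic integrands are bounded, so $\int_{t_0}^tD_\al\,ds$ converges too. It
converges absolutely, because each $D_\al$ is a difference of two of the
nonnegative sums $\sum_{i>j}D_i=\sum_{i>j\ge l}(\lb_i-\lb_l)^{-1}$, where
$0\le j\le n$ is fixed.
\end{proof}

The minor $B^{(n-1)}$ is itself a Dyson process, driven by the minor of $W$. So
\eqref{one} also holds for $\mu_\ga$, with $x_\al$ replaced by a unit eigenvector
$y_\ga$ of $B^{(n-1)}$, completed by a last entry $0$.

\section{SDE and forward equation for the two spectra}
\label{sec:sde}

\begin{proof}[Proof of {\rm (ii)} and {\rm (iv)} in Theorem~\ref{main}]
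By Lemma~\ref{measure} and Fubini's theorem, almost surely $B_t$ is regular for
almost every $t$. The other times contribute nothing to integrals against $dt$ or
$dW$. Let $k_t$ be the element $k$ of \eqref{M} when $B_t$ is regular, and $I$
otherwise. It is a Borel function of $B_t$, hence predictable. Conjugation by
$k_t$ is an isometry of $\HR_n$, so by L\'evy's characterization
\[
\widetilde W_t:=\int_0^tk_s^{-1}\,dW_s\,k_s
\]
is a standard Brownian motion in $\HR_n$. Therefore
\[
b_{ii}:=\widetilde W_{ii},\qquad
\tilde b_{ij}:=\sqrt2\,\Re\widetilde W_{ij}\quad(i<j)
\]
are independent standard Brownian motions.

By Lemma~\ref{normal}, at regular times we may take
$x_\al=k_t\eta_\al/|\eta_\al|$, and $y_\ga$ equal to column $\ga$ of $k_t$. Since
$\eta_\al$ is real,
\[
x_\al^*\,dW\,x_\al=\frac1{|\eta_\al|^2}\Bigl(\sum_{i\le n}\eta_{\al i}^2\,db_{ii}
+\sqrt2\sum_{i<j\le n}\eta_{\al i}\eta_{\al j}\,d\tilde b_{ij}\Bigr),
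\qquad y_\ga^*\,dW\,y_\ga=db_{\ga\ga}.
\]
With the values \eqref{eta}, equation \eqref{one} and its analogue for $\mu$
become \eqref{SDE}. This proves (ii).

By \eqref{r}, the coefficient of $db_{\ga\ga}$ in $x_\al^*\,dW\,x_\al$ is
$\eta_{\al\ga}^2/|\eta_\al|^2=\theta_{\al\ga}$. Hence
$d\lb_\al\,d\mu_\ga=\frac2\beta\theta_{\al\ga}\,dt$, and the remaining
covariations are given by Lemma~\ref{dyson}. For $f\in C_c^\infty(\IR_n)$, It\^o's
formula now yields
\[
T_tf=f+\int_0^tT_s\AR f\,ds,\qquad
\AR:=\AR_\lb+\AR_\mu+\frac2\beta\sum_{\al,\ga}\theta_{\al\ga}
\frac{\partial^2}{\partial\lb_\al\,\partial\mu_\ga}.
\]
The density \eqref{trans} is smooth in $(t,\lb,\mu)\in(0,\infty)\times\IR_n$.
Differentiating in $t$ and integrating by parts gives
$\partial_tp_{\lb\mu}=\AR^\top p_{\lb\mu}$, which is \eqref{forward}. Since the
paths are continuous, $p_{\lb\mu}\,d\lb\,d\mu$ tends weakly to
$\delta_{(\bar\lb,\bar\mu)}$ as $t\downarrow0$. This proves (iv) and completes the
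proof of Theorem~\ref{main}.
\end{proof}

\end{document}
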